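# Tight Bounds on Graph Spanners for Group Steiner Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the singleton case of the group Steiner metric, the distance between two vertices is the length of a shortest walk between them that visits all of $k$ required vertices. Bilò, Gualà, Leucci, and Straziota (ESA 2024) showed that every $n$-vertex graph has a $(1+\varepsilon)$-spanner for this metric with $O(n/\varepsilon^2)$ edges.

We reduce the size to $O(n/\varepsilon)+2^{O(1/\varepsilon)}$, within the same building time, and we show that the additive term cannot be avoided. For suitable constants $C>c>0$, the optimal worst-case size is $\Theta(n/\varepsilon)$ when $\varepsilon\ge C/\log n$, and $\Theta(\min\{n^2,n/\varepsilon^2\})$ when $\varepsilon\le c/\log n$.

We also answer the open questions of that paper. Unless $\mathsf P=\mathsf{NP}$, there is a constant $\varepsilon>0$ for which no polynomial-time algorithm finds a $(1+\varepsilon)$-spanner with $n\,\mathrm{polylog}(n)$ edges. Moreover, for general groups, the $O(2^kn)$ bound for single-source preservers is tight.

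## 1 Introduction

Many routing tasks require a route to stop at certain places on its way. Bilò, Gualà, Leucci, and Straziota [4] modeled them with the *group Steiner distance*. We are given a connected undirected graph $G=(V,E)$ with $n$ vertices and non-negative edge weights, together with groups $R_1,\dots,R_k\subseteq V$. A *group Steiner path* is a walk that meets every group, and $\sigma_G(s,t)$ is the minimum length of such a walk from $s$ to $t$. A subgraph $H$ is a *group Steiner $\alpha$-spanner* if $\sigma_H(s,t)\le\alpha\,\sigma_G(s,t)$ for all $s,t\in V$. Its *size* is its number of edges.

The central results of [4] concern the *singleton case*, where every group is a single vertex. There, exact distances need $\Theta(kn)$ edges, but stretch $1+\varepsilon$ is attained with $O(n/\varepsilon^2)$ edges in FPT time $2^kk\,n^{O(1)}$. In polynomial time, the same size is attained with stretch $\gamma+\varepsilon$. Here $\gamma$ is the ratio of any polynomial-time approximation algorithm for the minimum-cost metric Hamiltonian path problem, e.g., $\gamma=3/2$ [21]. Two questions remain:

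- What is the right dependence of the size on $\varepsilon$?
- Can stretch $1+\varepsilon$ and size $f(\varepsilon)\,n\,\mathrm{polylog}(n)$ be attained in polynomial time? This is the first open problem of [4].

### 1.1 Our results

Table 1 summarizes our answers.

**Table 1.** All-pairs spanners in the singleton case. The constants $c,\varepsilon_0>0$ are absolute.

| Stretch | Size | Building time | Reference |
|---|---|---|---|
| $1+\varepsilon$ | $O(n/\varepsilon^2)$ | FPT | [4] |
| $\gamma+\varepsilon$ | $O(n/\varepsilon^2)$ | polynomial | [4] |
| $1+\varepsilon$ | $O(n/\varepsilon)+2^{O(1/\varepsilon)}$ | FPT | Theorem 6 |
| $\gamma+\varepsilon$ | $O(n/\varepsilon)+2^{O(1/\varepsilon)}$ | polynomial | Theorem 6 |
| $1+\varepsilon$ | $\Omega(\min\{n^2,n/\varepsilon^2\})$ if $\varepsilon\le c/\log n$ | any | Theorem 10 |
| $1+\varepsilon_0$ | $O(n^{1+c/\log\log n})$ is impossible unless $\mathsf P=\mathsf{NP}$ | polynomial | Theorem 14 |

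The construction of [4] stores $O(1/\varepsilon^2)$ tours of the required vertices and spends $O(n)$ edges on each. We show that these tours can share almost all of their edges. At most distance scales, the required vertices lie along a few long, well-separated strands. A stretch of such a strand can be served in only $O(1)$ essentially different ways, so it suffices to store the cheapest way of each kind.

This argument needs about $1/\varepsilon$ scales, and our lower bound shows that this is inherent. Together, the two bounds determine the optimal size for all $\varepsilon$ outside a constant-factor window around $1/\log n$ (Corollary 11). Across this window the optimal size jumps from $\Theta(n\log n)$ to $\Theta(n\log^2n)$.

The second question has a negative answer, even for a single pair of vertices. Finally, for general groups, [4] gives a single-source preserver of size $O(2^kn)$ and conjectures that the dependence on $k$ can be improved. Theorem 15 refutes this conjecture.

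### 1.2 Related work

The group Steiner distance generalizes the beer distance of [2]. To our knowledge, the bounds of [4] were the best known for these spanners. We reuse its reduction to $O(1/\varepsilon^2)$ tours, its way of thinning a walk, and its lower bound for exact distances. Other sparsifications for traveling salesman problems control the weight of the subgraph in restricted graph classes [15], or preserve the value of the linear relaxation [6].

Our upper bound adapts the portals and patching of Arora [1] and the random-radius partitions of [5]. The principle that a short curve is nearly straight at most scales goes back to Jones [12].

Our lower bounds use the diamond gadget of Papadimitriou and Steiglitz [16], a central vertex as in [14], and convexity arguments like those of Coppersmith and Elkin [7]. The hardness proof uses the Ruzsa–Szemerédi graphs of Fischer et al. [10], which Goel, Kapralov, and Khanna [11] identified as obstacles to matching sparsification. It packs many instances into one graph, in the spirit of [8], and it ends with Selman's self-reduction argument [19].

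## 2 Preliminaries

We write $d$ for the shortest-path distance in $G$, and $w(\cdot)$ for total weight, counted with multiplicity. Logarithms are binary and $0<\varepsilon\le1$. Until Section 6 we are in the singleton case, and the $k$ required vertices form the set $R$ of *terminals*. An edge $uv$ of a multigraph on $R$ has length $d(u,v)$. The sum of multigraphs adds up their edge multiplicities.

A *tour* from $s\in R$ to $t\in R$ is a sequence of terminals that starts at $s$, ends at $t$, and includes all of $R$. Consecutive terminals form its *hops*. A shortest tour with given ends has length $\sigma_G(s,t)$ and can be computed in time $2^kk\,n^{O(1)}$ [4].

The following is a variant of the sparsification of single paths in [4].

**Lemma 1.** *Every multigraph on $N$ vertices has a sub-multigraph with at most $2N$ edges, the same connected components, and the same degree parities.*

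*Proof.* Keep a spanning forest. Delete cycles formed by the other edges until these form a forest too. ∎

**Lemma 2** ([7]). *Given $p$ pairs of vertices, one can find in polynomial time a subgraph that preserves their distances $d$ and has $O(n+p\sqrt n)=O(n+p^2)$ edges.*

## 3 A spanner with $O(n/\varepsilon)+2^{O(1/\varepsilon)}$ edges

### 3.1 Reduction to few tours

Let $J=\lceil1/\varepsilon\rceil$. If $2^J>n$ we return $G$, so from now on $2^{O(J)}$ is polynomial in $n$. If all terminals are at distance $0$ from each other, a shortest-path tree from one of them suffices. Otherwise, we scale the weights so that a minimum spanning tree of $(R,d)$ has weight $1$. Then $\sigma_G(s,t)\ge1$ for all $s,t$, and doubling the tree gives a tour of length at most $2$ between any two terminals.

Let $A$ be a maximal set of terminals with pairwise distances greater than $1/J$, so that $|A|\le2J$. We put into the spanner a shortest-path tree from each vertex of $A$, which takes $O(nJ)$ edges. For all $a,b\in A$ we compute a tour $P_{ab}$ of length at most $\min\{2,\gamma\,\sigma_G(a,b)\}$. Here $\gamma\le2$, and $\gamma=1$ if FPT time is allowed.

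Consider a shortest group Steiner path from $s$ to $t$. Pick $a,b\in A$ within distance $1/J$ of its first and last terminal, respectively. Then
$$d(s,a)+w(P_{ab})+d(b,t)\le\gamma\,\sigma_G(s,t)+O(1/J).$$
It therefore suffices to find $O(nJ)+2^{O(J)}$ edges that contain, for each of these $O(J^2)$ tours $P$, a group Steiner path with the same ends and length $w(P)+O(1/J)$.

### 3.2 Simplifying a tree scale by scale

We regard each edge of $G$ as a segment of length equal to its weight, and we extend $d$ to the points of these segments. A *drawn tree* is a weighted tree whose edges are mapped to walks of the same length in this space. Distinct points of the tree may have the same image, and $d$ always refers to images.

Let $\lambda_j=32^{\,j-2J}$ for $j\in\mathbb Z$. Note that $\lambda_j\le1/J$ for $j\le J$.

**Lemma 3.** *One can compute in polynomial time drawn trees $T_0,\dots,T_J$ such that $w(T_0)=1$, every terminal is within distance $\lambda_j$ of $T_j$, and $\Delta_j:=w(T_j)-w(T_{j+1})\ge0$. Put $T_i=T_0$ and $\Delta_i=0$ for $i<0$. For each $0\le j<J$, with $\lambda=\lambda_j$, one also obtains a non-empty set $B$ of points and a sequence of points $x_1,\dots,x_L$ such that:*

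1. *every terminal is within distance $3\lambda$ of $B\cup\{x_1,\dots,x_L\}$;*
2. *$L\le1/\lambda$ and $|B|=O(1+\Delta_j/\lambda)$;*
3. *$d(x_a,x_b)\le20\lambda$ implies $|a-b|\le40$;*
4. *for every $i\le j$ and every finite set $Y\supseteq B$, the part of $T_i$ within distance $7\lambda$ of $Y$ has length $O(\lambda|Y|+\Delta_i+\dots+\Delta_j)$.*

*Proof.* Let $T_0$ be the minimum spanning tree of $(R,d)$, drawn along shortest paths. We obtain $T_{j+1}$ from $T_j$ in two steps.

*Pruning.* Root $T_j$. Let $T^-$ consist of the root and of all points having a descendant at tree distance at least $\lambda$. Every point of $T_j$ is within $\lambda$ of $T^-$. Below each non-root leaf of $T^-$, a length of at least $\lambda$ has been removed.

Call the root, the leaves, and the branching points of $T^-$ its *nodes*. There are $O(1+(w(T_j)-w(T^-))/\lambda)$ of them, and they split $T^-$ into *branches*. The *samples* are the nodes and the points of each branch at distance $\lambda,2\lambda,\dots$ from its upper end.

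*Shortcutting.* Mark all nodes. A sample is *free* if its distance in $T^-$ from every marked point exceeds $40\lambda$. Starting from $T^-$, repeat the following while there are free samples $x,y$ with $d(x,y)\le20\lambda$ and $d_{T^-}(x,y)>40\lambda$:

- Delete the interior of the initial arc of length $40\lambda$ of the current tree path from $x$ to $y$.
- Add an edge $xy$ drawn along a shortest path.
- Mark $y$ and both ends of the deleted arc.

New edges and previously deleted arcs have marked ends. So the $40\lambda$-neighborhood of a free sample in $T^-$ is still present and has no branching point. Each iteration therefore yields a tree, and it lowers the weight by at least $20\lambda$. Let $T_{j+1}$ be the final tree. Marked points are never deleted, so every terminal is within $22\lambda\le\lambda_{j+1}$ of $T_{j+1}$. The two steps together delete a length of at most $2\Delta_j$.

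Let $x_1,\dots,x_L$ be the samples that are free at the end, listed in order along one branch after another. Let $B$ consist of the other samples. Property 1 is immediate. Property 2 holds because there are $O(1+\Delta_j/\lambda)$ branches and marked points. Property 3 holds because the loop has stopped.

For property 4, first let $i=j$. The pruned part has length at most $\Delta_j$. The samples cut $T^-$ into arcs of length at most $\lambda$, and fewer than $|B|$ of these have both ends in $B$. Any other arc that comes within $7\lambda$ of a point $y\in Y$ has a free end within $8\lambda$ of $y$. By property 3, there are $O(1)$ such arcs for each $y$. For $i<j$, add the length deleted between $T_i$ and $T_j$, which is at most $2(\Delta_i+\dots+\Delta_{j-1})$. ∎

### 3.3 Cutting a tour into pieces

Fix $j\in\{0,\dots,J-1\}$, let $\lambda=\lambda_j$, and fix a radius $r\in[3\lambda,4\lambda]$.

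**Cells and ports.** Let $f_0(z)=d(z,B)$, and let $f_a(z)=d(z,x_a)$ for $1\le a\le L$. Property 3 gives
$$\text{every point $z$ satisfies $f_a(z)\le10\lambda$ for at most 42 indices $a$.}\tag{1}$$
We put each terminal $v$ into the *cell* $C_a$, where $a\ge0$ is the least index with $f_a(v)\le r$. In each cell we greedily choose a maximal set of terminals with pairwise distances greater than $8\lambda$, called its *ports*. The cell $C_0$ has at most $|B|$ ports, and every other cell has at most one. Each terminal $v$ has a port $p(v)$ in its own cell with $d(v,p(v))\le8\lambda$. For a port we set $p(v)=v$.

**Intervals.** Let $q=\lceil J^{1/3}\rceil$. An interval of $\{1,\dots,L\}$ is *standard* if it has the form $\{aq^e+1,\dots,bq^e\}$ with $e\in\{0,1,2\}$ and $0<b-a\le q$. Every index lies in at most $3q^2$ standard intervals. Any interval with $m$ elements splits into $O(1+m/q^3)$ standard ones: round its ends inward to multiples of $q$, then to multiples of $q^2$, and cut up the remainder.

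The *border* of an interval $I$ consists of its first 40 and its last 40 indices. The ports of the corresponding cells are its *border ports*. We write $C_I=\bigcup_{a\in I}C_a$.

**The pieces of a tour.** Now fix a tour $P$ of length at most $2$. A hop is *long* if its length exceeds $\lambda$, and *short* otherwise. Let $\nu$ be the number of long hops. An index $a\ge1$ is *singular* if $x_a$ is within $9\lambda$ of $B$, of an end of $P$, or of an end of a long hop. By (1), there are $O(|B|+\nu)$ singular indices.

We choose a partition $\mathcal I$ of $\{1,\dots,L\}$ into $O(|B|+\nu+L/J)$ standard intervals, in which every singular index is an interval by itself. The index $0$ and the border indices of these intervals are *active*, and so are their cells and ports. Let $Y$ consist of $B$ and the points $x_a$ with $a$ active. Neither $\mathcal I$ nor $Y$ depends on $r$, and
$$\lambda|Y|=O(\Delta_j+\lambda\nu+1/J).\tag{2}$$

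The *pieces* of $P$ are $C_0$ and the sets $C_I$ for $I\in\mathcal I$. A hop is *cut* if it is long or if it joins different pieces. Let $U$ be the set of ends of $P$ and ends of cut hops.

Every $u\in U$ lies in an active cell. Indeed, let $u\in C_a$ with $a\ge1$. If $u$ is an end of $P$ or of a long hop, then $a$ is singular. Otherwise, a short hop joins $u$ to a cell $C_b$ of another piece, so $f_b(x_a)\le9\lambda$. If $b=0$, then $a$ is singular. If $b\ge1$, then $|a-b|\le40$ and $a$ is a border index.

In each active cell, take a minimum-weight forest that spans its ports and its terminals in $U$, with exactly one port in each tree. Let $Z$ be the union of these forests. By minimality, the edges of $Z$ have length at most $8\lambda$. We define
$$\mathrm{err}(P,j,r)=w(Z)+\lambda(|Y|+\nu).$$

**Lemma 4.** *If $j$ is uniform in $\{0,\dots,J-1\}$ and $r$ is uniform in $[3\lambda_j,4\lambda_j]$, then $\mathbb E[\mathrm{err}(P,j,r)]=O(1/J)$.*

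*Proof.* First fix $j$, and let $D_j=\sum_{e}\min\{\lambda,w(e)^2/\lambda\}$, where $e$ ranges over the hops of $P$. Note that $D_j\ge\lambda\nu$. By (1), for every point $z$ and every $\delta\le3\lambda$,
$$\Pr\big[\,|f_a(z)-r|\le\delta\text{ for some }a\,\big]=O(\delta/\lambda).\tag{3}$$
Suppose that a short cut hop $e=uv$ has $u\in C_a$ and $v\in C_b$ with $a<b$. Then $a$ is active and $f_a(u)\le r<f_a(v)$, so both $f_a(u)$ and $f_a(v)$ are within $w(e)$ of $r$. By (3), the expected total length of the short cut hops is $O(D_j)$.

Root the trees of $Z$ at their ports. For $0<\mu\le8\lambda$, let $U_\mu\subseteq U$ be the set of lower ends of the edges of $Z$ that are longer than $\mu$. Then $w(Z)=\int_0^{8\lambda}|U_\mu|\,d\mu$. Two elements of $U_\mu$ in the same cell are more than $\mu$ apart, since otherwise one could be reattached to the other at a lower cost.

Call $u\in U_\mu$ *light* if it is an end of a cut hop of length at most $\min\{\mu,\lambda\}$. Every other element is an end of $P$, of a long hop, or of a short cut hop longer than $\mu$. These other elements contribute $O(\lambda+D_j)$ to the expectation of the integral.

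To count the light elements, define $i$ by $4\lambda_i\le\mu<4\lambda_{i+1}$, so that $i\le j$. If $w(T_i)<\lambda_i$, then $R$ has diameter at most $3\lambda_i<\mu$, and (1) gives $|U_\mu|=O(1)$.

Otherwise, the ball of radius $2\lambda_i$ around each light element contains a length of at least $\lambda_i$ of $T_i$. Balls with centers in the same cell are disjoint, so by (1) each point lies in at most 42 of the balls. Moreover, each point $z$ of these balls satisfies $|f_a(z)-r|\le\min\{2\mu,3\lambda\}$ for some active $a$, and in particular $d(z,Y)\le7\lambda$. By (3) and property 4, the expected number of light elements is
$$O\Big(\frac1{\lambda_i}\cdot\frac{\mu}{\lambda}\cdot\big(\lambda|Y|+\Delta_i+\dots+\Delta_j\big)\Big)=O\Big(|Y|+\frac{\Delta_i+\dots+\Delta_j}{\lambda}\Big).$$
A term $\Delta_{i'}$ appears here only when $\mu<4\lambda_{i'+1}$. Integrating over $\mu$ and using (2), we obtain
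$$\mathbb E_r[\mathrm{err}(P,j,r)]=O\Big(\frac1J+D_j+\sum_{i\le j}32^{\,i-j}\Delta_i\Big).$$
Finally, $\sum_i\Delta_i\le1$, and each hop $e$ contributes $O(w(e))$ to $\sum_jD_j$. Averaging over $j$ proves the claim. ∎

### 3.4 Sharing pieces among tours

The following notions depend on $(j,r)$, but not on the tour.

- For a standard interval $I$, an *$I$-solution* is a multigraph on $C_I$ with edges of length at most $8\lambda$, in which every terminal is connected to a border port and only border ports may have odd degree.
- The *signature* of an $I$-solution records which border ports have odd degree and which pairs of them are connected. There are $O(1)$ signatures for each $I$.
- A *$0$-solution* is a multigraph on $R$ with all degrees even, in which every terminal of $C_0$ is connected to a port of $C_0$.

**Lemma 5.** *Let $P$ go from $s$ to $t$. One can compute an $I$-solution $Q_I$ for each $I\in\mathcal I$, a $0$-solution $Q_0$, and a multigraph $Q^*$ on the active ports, of total weight at most $w(P)+O(\mathrm{err}(P,j,r))$, whose sum has an Euler trail from $p(s)$ to $p(t)$ through all terminals. Such a trail still exists if $Q_0$ is replaced by any $0$-solution, and each $Q_I$ by any $I$-solution with the same signature.*

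*Proof.* In each piece, take the uncut hops of $P$, and add each edge of $Z$ in the piece once or twice. Only terminals of $U$ can have odd degree among the uncut hops. So, working from the leaves of $Z$ to its roots, we can choose the multiplicities so that only active ports have odd degree. Every terminal reaches $U$ along uncut hops, and then reaches an active port along $Z$. For the piece $C_I$ this gives an $I$-solution $Q_I$. For the piece $C_0$, call the result $Q_0^-$.

Let $F$ be a maximal forest on the active ports with edges of length at most $24\lambda$. Then $w(F)\le24\lambda|Y|$. Let $U^+$ consist of $U$, $C_0$, and the active ports. The *class* of $v\in U^+$ is the tree of $F$ that contains $p(v)$. Elements of $U^+$ at distance at most $8\lambda$ have the same class. In particular, this applies to the two ends of a short cut hop, of an edge of $Z$, and of an edge of $Q_0^-$.

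Each component of $Q_0^-$ thus lies in one class, so each tree of $F$ contains an even number of odd-degree vertices of $Q_0^-$. Adding a suitable subset of $F$ turns $Q_0^-$ into a $0$-solution $Q_0$.

Let $K$ be the sum of all the $Q_I$ and of one *link* $p(u)p(v)$ for each long hop $uv$. If we identify the members of each class, then $K$ and $P$ have the same edges apart from loops. Hence $K$ becomes connected, and the total degree of each class has the same parity as the number of ends of $P$ in it.

In $K+F$, the members of a class that are ports or lie outside $C_0$ are connected to each other through $Z$ and $F$. The remaining members have no edges. So $K+F$ connects all active ports and all terminals outside $C_0$.

We want the set of odd-degree vertices to be $\{p(s)\}\triangle\{p(t)\}$. The vertices with the wrong parity in $K+F$ are active ports, and each tree of $F$ has an even number of them. A second copy of a suitable subset of $F$ corrects them. Let $Q^*$ consist of the links and of these copies of the edges of $F$.

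Each $Q_I$ meets the rest of $Q^*+\sum_IQ_I$ only in its border ports. Replacing it by a solution with the same signature therefore preserves connectivity and parities. Adding any $0$-solution then attaches the rest of $C_0$ without changing parities. The total weight before the replacements is at most $w(P)+2w(Z)+3w(F)+16\lambda\nu$. ∎

We can now complete the spanner. By Lemma 4 and Markov's inequality, in any family of tours some pair $(j,r)$ gives error $O(1/J)$ to at least half of the family. The cells change only when $r$ crosses one of the values $f_a(v)$, so we can find such a pair by enumeration. Repeating this, we assign each of the $O(J^2)$ tours to one of $O(\log(2J))$ pairs.

For each chosen pair, we apply Lemma 5 to its tours. Among the resulting solutions we keep the lightest $0$-solution, and the lightest $I$-solution for each interval $I$ and each signature that occurs. We expand the edges of each kept solution into shortest paths of $G$, thin the result by Lemma 1, and add it to the spanner. Finally, we add the subgraph of Lemma 2 for all pairs of vertices that are in $A$ or are ports of a chosen pair $(j,r)$.

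Expanding and thinning preserve parities and the connections among terminals, and they do not increase the weight. By Lemma 5, the spanner thus contains a walk from $p(s)$ to $p(t)$ through all terminals, of length at most $w(P)+O(1/J)$. Joining $s$ to $p(s)$ and $p(t)$ to $t$ costs at most $16\lambda=O(1/J)$ more.

To bound the size, observe that every vertex of an expanded $I$-solution is within $8\lambda$ of some $x_a$ with $a\in I$. By (1), for each pair $(j,r)$ a vertex occurs in $O(q^2)$ kept solutions. By Lemma 1, all kept solutions together have $O(nJ^{2/3}\log(2J))=O(nJ)$ edges. There are $2^{O(J)}$ ports, so Lemma 2 contributes $O(n)+2^{O(J)}$ edges. After dividing $\varepsilon$ by a constant, we obtain the following.

**Theorem 6.** *In the singleton case, a group Steiner $(1+\varepsilon)$-spanner of size $O(n/\varepsilon)+2^{O(1/\varepsilon)}$ can be computed in time $2^kk\,n^{O(1)}$. A group Steiner $(\gamma+\varepsilon)$-spanner of the same size can be computed in polynomial time.*

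## 4 Lower bounds in the singleton case

### 4.1 Simulating circuits by walks

A *network* consists of *gates* with positive weights and *wires* with non-negative costs. Costs are $0$ unless stated otherwise. A wire joins two gates, or it is attached to one gate and is *loose*. No wires are parallel. An *assignment* sets each wire on or off. There are two kinds of gates.

- A *selector* has any number of wires. If $i$ of them are on, its *defect* is $|i-1|$.
- A *switch* has two pairs of wires. Its defect is $0$ if one pair is on and the other is off, and $1$ otherwise. No wire joins two switches.

The *value* of an assignment is the weighted sum of the defects plus the cost of the wires that are on. A *query* $(a,b)$ names two distinct selectors and gives each of them an imaginary loose wire that is always on.

We turn a network into a graph $G$ in which all vertices are required. The graph has a *hub* $o$. A selector $g$ becomes a path $o,g'',g',g$, with its wires attached at $g$. A switch becomes the diamond of [16], a cycle $v_1\dots v_8$ with the chord $v_2v_6$. One pair of its wires is attached at $v_1,v_5$, and the other at $v_3,v_7$. Wires become edges, and loose wires end at $o$.

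Let $y(o)=0$, and for $v\ne o$ let $y(v)$ be the weight of the gate of $v$. The edge $uv$ has weight $2y(u)+2y(v)$, plus its cost if it is a wire.

**Lemma 7.** *Let $(a,b)$ be a query, or let $a=b=o$ if there is no query. Put $\Lambda=4\sum_vy(v)-2y(a)-2y(b)$.*

1. *An assignment of value $x$ with no defects yields a group Steiner path from $a$ to $b$ of length $\Lambda+x$.*
2. *For any group Steiner path from $a$ to $b$ of length $\Lambda+x$, turning on exactly the traversed wires gives an assignment of value at most $x$.*

*Proof.* If there is a query, we close up walks using the two imaginary wires, and we count these wires in degrees. The length of a walk is then $\Lambda+\sum_v2y(v)(\deg v-2)$ plus the cost of the traversed wires.

For part 1, take the paths of the selectors and the wires that are on. In each diamond, also take $v_1v_8v_7v_6v_2v_3v_4v_5$ or $v_7v_8v_1v_2v_6v_5v_4v_3$, according to the pair that is on. All vertices other than $o$ have degree $2$ and are connected to $o$ by real edges. An Euler trail from $a$ to $b$ is the required path.

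For part 2, all degrees are even and positive. Let $e_g$ be the sum of $\deg v-2$ over the vertices of the gate $g$. It suffices to show that the defect of $g$ is at most $2e_g$. If $e_g>0$, this holds because the defect is at most $e_g+1$.

Suppose that $e_g=0$. Then the walk has no cycle or doubled edge inside $g$, since that would be a component avoiding $o$. In a selector, both edges at $g'$ are used once, so exactly one wire is used. In a diamond, the paths $v_3v_4v_5$ and $v_7v_8v_1$ are used. So is the chord, as otherwise the 8-cycle is closed. Using both $v_2v_1$ and $v_6v_7$, or both $v_2v_3$ and $v_6v_5$, closes a 5-cycle. Only the two paths of part 1 remain, and each of them forces exactly one pair of wires. ∎

**Lemma 8.** *A Boolean circuit or 3CNF formula with designated bits can be turned in polynomial time into a network of linear size, called a module, with one external wire for each designated bit. A setting of these wires extends to an assignment with no defects if and only if it extends to a correct computation of the circuit, or to a satisfying assignment of the formula.*

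*Proof.* A circuit is described by a 3CNF formula of linear size. A selector with two wires is an inverter. A chain of switches and inverters supplies any number of copies of a variable and of its negation. Unused wires are left loose.

As in [18], the clause $x\vee y\vee z$ holds if and only if there are bits $a,b,c,d$ such that each of the triples $(\bar x,a,b)$, $(b,y,c)$, $(c,d,\bar z)$ contains exactly one $1$. This takes three selectors. Inserting two inverters into every wire removes parallel wires and wires between switches, also when modules are joined to each other. ∎

A *copy tree with unit $\omega$* sends one bit to $N$ outputs, where $N$ is a power of two. It is a complete binary tree of constant-size duplicating modules. The gates of a module with $N'$ outputs below it have weight $N'\omega$. The tree has $O(N)$ gates, of total weight $O(\omega N\log N)$. If $i$ outputs differ from the input, then its weighted defect is at least $i\omega$.

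### 4.2 A lower bound of $\Omega(\min\{n^2,n/\varepsilon^2\})$

The two ends of the walk will select one of $h^2$ directions. The network broadcasts this direction to many dense blocks, and each block is forced to use the edges in that direction.

Let $q\ge2$ be a power of two, and put $h=q^4$, $X=\{0,\dots,q-1\}^8$, and $S=8q^2$. We identify the $h^2$ vectors of $X$ with the strings of $8\log q$ bits, and with the pairs $(i,j)\in\{1,\dots,h\}^2$.

We use a binary code that maps such strings to $m=O(\log q)$ bits and corrects $\beta m$ errors, for an absolute constant $\beta\in(0,1)$. Such codes exist with polynomial-time encoding and decoding [13, 20], hence with circuits of size $\mathrm{polylog}(q)$.

**Blocks.** Let $\omega=(4S+1)/h^2$. A block has $m$ input wires and three parts.

- The *decoder* is a module of size $O(q\log q)$ whose gates have weight $S+1$. It decodes its input to a vector $u\in X$. It outputs the binary digits of $S-|u|^2$ on loose wires of costs $1,2,4,\dots$. For each coordinate $i$ and each $0\le\xi<2q$, it also outputs the bit $[\,0\le\xi-u_i<q\,]$.
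- Copy trees with unit $\omega$ deliver to each $z\in\{0,\dots,2q-1\}^8$ the eight bits corresponding to its coordinates. A constant-size module with gates of weight $\omega$ then turns on the *control wire* of $z$ if and only if $z\notin u+X$.
- There is a left selector for each $x\in X$, and a right selector for each $z$, attached to the control wire of $z$. These selectors have weight $\omega$. For all $x,v\in X$, a wire of *direction* $v$ and cost $|v|^2/h^2$ joins the left selector $x$ to the right selector $x+v$.

A block has $O(h^2)$ gates, of total weight $O(q^3\log q)=O(h)$. Its intended assignment turns on exactly the wires of direction $u$ between the two sides. This assignment has no defects and has value $S$.

**Lemma 9.** *If the decoder has a defect, then the block has value at least $S+1$. Otherwise, the block has value at least $S+\phi$, where $\phi$ is the fraction of the wires of the decoded direction $u$ that are off.*

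*Proof.* The first claim is immediate. For the second, let $b\omega$ be the weighted defect of the block, and let $M$ be the set of wires between the two sides that are on. The number of incorrect control wires plus the defects of the left and right selectors is at most $b$. Hence
$$\sum_x|\deg_M(x)-1|+\sum_z\big|\deg_M(z)-[z\in u+X]\big|\le b.\tag{4}$$
A wire from $x$ to $z$, of direction $v=z-x$, satisfies
$$|v|^2=|v-u|^2+2\langle u,z\rangle-\big(2\langle u,x\rangle+|u|^2\big).$$
We sum this identity over $M$. By (4), $|M|\ge h^2-b$, so at least $\phi h^2-b$ wires of $M$ have $|v-u|^2\ge1$. The last two terms would sum to $h^2|u|^2$ if the degrees were the intended ones. Each of them has absolute value at most $4S$, so by (4) their sum is at least $h^2|u|^2-4Sb$.

Thus $M$ costs at least $|u|^2+\phi-b\omega$. Adding the weighted defect $b\omega$ and the cost $S-|u|^2$ of the decoder's outputs proves the claim. ∎

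**The network.** Fix an integer $\ell\ge0$. The *head* has gates of weight $1$. It consists of selectors $a_1,\dots,a_h,b_1,\dots,b_h$, each with a single wire, and of a module that reads these wires. Under the query $(a_i,b_j)$, and in the absence of defects, exactly the wires of $a_i$ and $b_j$ are off. The module outputs the codeword of the vector $u$ corresponding to $(i,j)$.

This module has size $O(h)$. Indeed, the last digit of the position of a single $1$ is the OR of every second input, and the other digits are found recursively after OR-ing the inputs in pairs.

Copy trees with unit $2^{-\ell}/m$ send the $m$ bits of the codeword to $2^\ell$ blocks. All weights and costs in these blocks are multiplied by $2^{-\ell}$. For absolute constants $c_1,c_2$, the resulting graph has at most $c_1 2^\ell h^2$ vertices, and $\Lambda+S\le c_2(h+\ell)$.

Let $\eta=\beta/4$, suppose that $\varepsilon c_2(h+\ell)\le\eta$, and let $H$ be a group Steiner $(1+\varepsilon)$-spanner. Fix $u\in X$ and the corresponding query. The intended assignment has value $S$. By Lemma 7, some assignment of value at most $S+\eta$ turns on only wires of $H$.

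By Lemma 9, the blocks alone contribute at least $S$ to this value. So the head has no defect, and at most an $\eta$ fraction of all the bits delivered to the blocks are incorrect. Consequently, at most an $\eta/\beta$ fraction of the blocks receive more than $\beta m$ incorrect bits.

In every other block, the decoder either has a defect or decodes $u$. In both cases, the unscaled value of the block exceeds $S$ by at least the fraction of its wires of direction $u$ that are off. Overall, at most an $\eta/\beta+\eta\le1/2$ fraction of the $2^\ell h^2$ wires of direction $u$ are off. Summing over $u\in X$ shows that $H$ has at least $2^\ell h^4/2$ edges.

Now let $c=\eta/(2c_2)$ and suppose that $\varepsilon\le c/\log n$. Choose $h$ as the largest power of $16$ not exceeding $\min\{c/\varepsilon,\sqrt{n/c_1}\}$, and let $\ell=\lfloor\log(n/(c_1h^2))\rfloor$. (If no $h\ge16$ qualifies, then $n$ is bounded and there is nothing to prove.) Then $\varepsilon c_2(h+\ell)\le\eta$ and $2^\ell h^4=\Omega(nh^2)$. Padding the graph with non-required pendant vertices, we obtain the following.

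**Theorem 10.** *There is a constant $c>0$ such that, for all $n\ge2$ and $\varepsilon\le c/\log n$, some $n$-vertex singleton instance has no group Steiner $(1+\varepsilon)$-spanner of size less than $\Omega(\min\{n^2,n/\varepsilon^2\})$.*

**Corollary 11.** *There are constants $C>c>0$ such that the worst-case size of a sparsest group Steiner $(1+\varepsilon)$-spanner in the singleton case is*
$$\Theta(n/\varepsilon)\quad\text{if }\varepsilon\ge C/\log n,\qquad\qquad\Theta(\min\{n^2,n/\varepsilon^2\})\quad\text{if }\varepsilon\le c/\log n.$$

*Proof.* The second bound combines Theorem 10 with the upper bound of [4]. In the first range $2^{O(1/\varepsilon)}\le n$, so the upper bound is Theorem 6.

For the lower bound in this range, we use the unweighted instance of [4] with $k=\lceil1/\varepsilon\rceil-1$. (If $k<3$, connectivity suffices.) It is a cycle $r_1\dots r_k$ of terminals, together with $n-k$ vertices adjacent to $r_{3i-2}$ for all $i\le k/3$. For each such vertex $v$ we have $\sigma_G(v,r_{3i-1})=k$, and every group Steiner path of this length uses the edge $vr_{3i-2}$. As $(1+\varepsilon)k<k+1$, all these $\Omega(kn)$ edges are needed. ∎

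## 5 Hardness of building near-linear spanners

A sparse spanner can contain only a few of the induced matchings of a Ruzsa–Szemerédi graph. We associate a formula with each matching, so that the matchings kept by the spanner point to a satisfiable formula. The following is a version of the construction of [10].

**Lemma 12.** *For every multiple $D$ of $4$, one can construct in time polynomial in $N=2(4D)^D$ an $N$-vertex graph $\Gamma$ whose edges are partitioned into $\tau=2^{\Omega(D)}$ induced matchings $M_u$, each of size $N/32$.*

*Proof.* Greedily choose $2^{\Omega(D)}$ vectors $u\in\{\pm1\}^D$ at pairwise Hamming distance at least $D/4$. Their pairwise inner products lie in $[-D,D/2]$. Take two copies of $\mathbb Z_{4D}^D$, and let $M_u$ join $x$ on the left to $x+u$ on the right whenever $\langle x,u\rangle\in[0,D/4)$ modulo $4D$. An edge of $M_{u'}$ with both ends covered by $M_u$ would give $\langle u',u\rangle\in(3D/4,5D/4)$ modulo $4D$. This is impossible for $u'\ne u$. ∎

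We need two standard tools.

- *PCPs of proximity* [3, 9]. For every $\delta>0$, there are $\rho>0$ and a polynomial-time map from circuits $\Phi$ to 3CNF formulas $\psi$ on the inputs of $\Phi$ and auxiliary variables, with two properties. Every input accepted by $\Phi$ extends to a satisfying assignment of $\psi$. Every assignment that violates less than a $\rho$ fraction of the clauses is, on the inputs, within relative Hamming distance $\delta$ of an accepted input.
- *Expanders*, as used in [17]. For every number of vertices, one can construct in polynomial time a constant-degree multigraph in which every set $W$ of at most half the vertices has at least $|W|$ outgoing edges.

**Lemma 13.** *There are constants $\varepsilon_0,c>0$ with the following property. Suppose that a polynomial-time algorithm, given a graph with $R=V$ and a vertex $o$, returns a subgraph $H$ of size $O(n^{1+c/\log\log n})$ with $\sigma_H(o,o)\le(1+\varepsilon_0)\sigma_G(o,o)$. Then, for large $D$, given $\tau$ formulas $\varphi_u$ of size at most $N$, one can select at most $\tau/2$ of them in time $N^{O(1)}$ so that, if some input formula is satisfiable, so is some selected one.*

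*Proof.* Let $\Phi$ have an input $x_v$ for each vertex $v$ of $\Gamma$, and $N$ further inputs. It accepts if, for some $u$, the vector $x$ is the indicator of $V(M_u)$ and the further inputs satisfy $\varphi_u$. Apply the PCP of proximity with $\delta=1/1000$, and let $\psi$ have $m=N^{O(1)}$ clauses.

Take $N$ copies of each clause and $m$ copies of $\Gamma$. In each copy of $\Gamma$, the edges are wires, and each vertex $v$ is a selector with an additional control wire. An *occurrence* of a variable is an appearance in a copy of a clause or, for $x_v$, one of the $m$ copies of $v$. We give every occurrence its own bit and impose three kinds of constraints:

- each copy of a clause is satisfied;
- the occurrences of each variable agree along the edges of an expander;
- each control wire is on if and only if its occurrence is $0$.

Each occurrence is in $O(1)$ constraints. We use one constant-size module for each occurrence and one for each constraint, so that each defective gate accounts for $O(1)$ violated constraints. All gates have weight $1$. The resulting graph has $n=\Theta(mN)$ vertices.

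Run the algorithm on this graph and its hub. Select the formulas $\varphi_u$ for which $H$ contains at least $mN/64$ copies of edges of $M_u$. Their number is $O(n^{c/\log\log n})$. Since $\log n/\log\log n=\Theta(D)$, this is at most $\tau/2$ for a small absolute constant $c$ and large $D$.

Suppose that some input formula is satisfiable. Then there is an assignment with no defects, so $\sigma_G(o,o)=\Lambda\le4n$. By Lemma 7, some assignment with total defect $O(\varepsilon_0mN)$ turns on only wires of $H$. It violates $O(\varepsilon_0mN)$ constraints. By expansion, only $O(\varepsilon_0mN)$ occurrences differ from the majority value of their variable.

The majority values thus violate an $O(\varepsilon_0)$ fraction of the clauses of $\psi$, which is less than $\rho$ for small $\varepsilon_0$. Hence, for some $u$ with $\varphi_u$ satisfiable, the majority values of the $x_v$ differ from the indicator of $V(M_u)$ in at most $N/500$ places.

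Let $M$ be the set of wires in the copies of $\Gamma$ that are on. Summing over the vertices of all copies, we get, for small $\varepsilon_0$,
$$b:=\sum_v\big|\deg_M(v)-[v\in V(M_u)]\big|\le\Big(\frac1{500}+O(\varepsilon_0)\Big)mN\le\frac{mN}{128}.$$
Therefore $|M|\ge mN/32-b$. Since $M_u$ is induced, every wire of $M$ that is not a copy of an edge of $M_u$ has an end outside $V(M_u)$. There are at most $b$ such wires. So at least $mN/64$ wires of $M$ are copies of edges of $M_u$, and $\varphi_u$ is selected. ∎

Such a selection procedure decides satisfiability. Given a large formula, choose the least $D$ for which $N$ is at least its size, so that $N$ is polynomial in that size. Maintain a list of at most $\tau/2$ restrictions of the formula, starting with the formula itself. For each variable in turn, substitute both values in every member, pad the list to $\tau$ members with unsatisfiable formulas, and apply Lemma 13. The input formula is satisfiable if and only if the final list contains a true formula. We have thus shown the following.

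**Theorem 14.** *There are constants $\varepsilon_0,c>0$ such that, unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm computes group Steiner $(1+\varepsilon_0)$-spanners of size $O(n^{1+c/\log\log n})$ in the singleton case. This holds even if only one given group Steiner distance has to be approximated.*

## 6 Single-source group Steiner preservers

We now allow general groups. A *single-source preserver* for $s$ is a subgraph $H$ with $\sigma_H(s,t)=\sigma_G(s,t)$ for all $t$.

Let $h=2^k$ and $m\ge2h^2$, and let $K>2hm+h^3$. In what follows, $u,v\in\{0,\dots,h-1\}$ and $x,y\in\{0,\dots,m-1\}$. Our graph is layered. Its layers are $\{s\}$, the vertices $a_u$, the rows $\{(i,x)\}_x$ for $i=0,\dots,h$, and the vertices $t_{u,y}$. Every edge has weight $K^2$ plus the following extra weight:

| Edge | Extra weight |
|---|---|
| $s$ to $a_u$ | $Ku$ |
| $a_u$ to $(0,x)$ | $2ux$ |
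| $(i,x)$ to $(i+1,x+v)$ | $v^2$ |
| $(h,y)$ to $t_{u,y}$ | $0$ |

The $i$-th group contains $a_u$ if the $i$-th binary digit of $u$ is $1$, and it contains all the vertices $t_{u,y}$ if this digit is $0$.

Fix $t_{u,y}$ with $y\ge h^2$. By the choice of $K$, a shortest group Steiner path from $s$ to $t_{u,y}$ visits each layer exactly once. If it passes through $a_{u'}$, then $u'$ has a $1$ in every position where $u$ does, so $u'\ge u$. The extra weight $Ku'$ then forces $u'=u$. If the path enters row $0$ at $x$ and makes steps $v_1,\dots,v_h$, its remaining extra weight is
$$2ux+\sum_iv_i^2=2uy-hu^2+\sum_i(v_i-u)^2.$$
This is uniquely minimized by $v_1=\dots=v_h=u$. Between the rows, the paths for different pairs $(u,y)$ are edge-disjoint. So a preserver needs $h^2(m-h^2)\ge h^2m/2$ edges, while the graph has $\Theta(hm)$ vertices. Padding with pendant vertices gives the following.

**Theorem 15.** *There is a constant $C$ such that, for all $k\ge1$ and $n\ge C\cdot8^k$, some $n$-vertex instance with $k$ groups has no single-source group Steiner preserver of size less than $\Omega(2^kn)$.*

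## 7 Conclusions

Three problems remain open. First, for $c/\log n<\varepsilon<C/\log n$ we only know that the optimal size lies between $\Omega(n\log n)$ and $O(n\log^2n)$. Is the transition sharp? Second, the best stretch attainable with linear size in polynomial time is only known to lie between $1+\varepsilon_0$ and $\gamma+\varepsilon$, assuming $\mathsf P\ne\mathsf{NP}$. Third, Theorem 10 uses edge weights at many scales. Do $O(n/\varepsilon)$ edges always suffice for unweighted graphs?
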